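\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]}{\end{enumerate}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{One strategy for two nonrepetitive games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two adjacent identical blocks of $h$ terms in a sequence form a \emph{repetition} of size $h$. Suppose that two players extend a sequence in turns and only the first of them wants to avoid repetitions. Grytczuk, Kozik and Micek showed by entropy compression that with $6$ symbols she can prevent all repetitions of size greater than $1$, and that with $8$ symbols she can make the sequence grow without bound when repeated blocks are erased. We derive both theorems from a single deterministic strategy on $6$ symbols. The proof takes about a page and needs no computation beyond $\frac12+\frac14+\cdots=1$. For the game with erasures, $6$ is the best bound known; Rosenfeld obtained it earlier with the help of a computer. Our main tool is a weight argument due to Miller, in a form close to that of Rosenfeld and Shen.
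\end{abstract}

\maketitle

\section{Introduction}

Two identical blocks of $h\geq1$ terms, standing side by side in a sequence, form a \emph{repetition} of size $h$. Sequences in which this never happens are called \emph{nonrepetitive}.

By a theorem of Thue \cite{Thu06}, an infinite nonrepetitive sequence can be written with $3$ symbols. With $4$ symbols one can be found greedily: give a weight to each repetition that is under way, and always append the symbol that advances the least total weight. This method goes back to Miller \cite{Mil12}. Rosenfeld and Shen \cite{RS25} put it in a general form and used it to build nonrepetitive sequences from arbitrary lists of size $4$. Here we apply it to two games in which an opponent writes up to half of the terms.

In the \emph{nonrepetitive game}, Ann and Ben take turns appending a symbol from a finite set $S$ to an initially empty sequence. Ann moves first. Since Ben may always copy her last symbol, her aim is only to prevent repetitions of size greater than $1$. Pegden \cite{Peg11} introduced the game and showed, by a variant of the Lov\'asz Local Lemma, that she succeeds with $37$ symbols. Grytczuk, Kozik and Micek \cite{GKM11,GKM13} lowered this number to $6$. Rosenfeld \cite{Ros24} reached the optimal value $4$ by a counting argument resting on a large computer calculation. Explicit strategies based on Thue's sequence appear in \cite{GKZ15,MN17}, but they need more than $6$ symbols. We give a short proof of the bound $6$ (Theorem~\ref{thm:nonrepetitive}). We do not recover the bound $4$.

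The \emph{erase-repetition game} has the same moves, but as soon as a repetition appears its second block is deleted. Now Ann wants the length of the sequence to exceed every bound. It is shown in \cite{GKM11,GKM13} that $8$ symbols suffice, and in \cite{Ros24}, again with a computer, that $6$ do. Ben wins with $3$ symbols \cite{Ros24}, and the cases of $4$ and $5$ symbols are open \cite{Ros26}. We prove the bound $6$ by hand (Theorem~\ref{thm:erase}).

The proofs in \cite{GKM11} fix a strategy of Ben, let Ann play at random, encode the play by a lattice walk, and count the walks with algebraic generating functions. A strategy for Ann then comes from determinacy and K\H{o}nig's lemma. All this is done separately for each game, and none of it is needed below. We keep from \cite{GKM11} the idea that Ann should avoid a few recent symbols, and from \cite{Ros24} the idea of treating an erased move of Ben as a pass. Rosenfeld and Shen \cite{RS25} suggested that weights can replace entropy compression in many results, citing \cite{GKM13} among others, but they did not treat these games. We add two things. First, a threatened repetition is revealed to Ann one symbol at a time, so Ben's moves never enter the weights. Second, a single rule covers the two sizes $2j+1$ and $2j+2$, which makes up exactly for the half of the moves that Ann does not control.

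We describe the strategy for the erase-repetition game first. It then wins the nonrepetitive game without any change.

\section{Preliminaries}

Consider the following \emph{guessing game} between Ann and gamblers numbered $1,2,3,\ldots$. In each round Ann is offered a finite set $L$ of at least $4$ symbols, and each gambler $j$ announces a symbol $g_j$. Knowing all the guesses, Ann picks a symbol $x\in L$. Gambler $j$ is \emph{right} in this round if $g_j=x$. The set and the guesses may change arbitrarily from round to round.

The proof of the next lemma is the weight argument of \cite{Mil12} and \cite[Theorem~1]{RS25}, told in the language of gambling teams familiar from \cite{Li80}.

\begin{lemma}
Ann can play the guessing game so that, for every $j\geq1$, gambler $j$ is never right in $j$ consecutive rounds.
\end{lemma}

\begin{proof}
Ann keeps an account for each gambler, initially empty. In each round she does the following:
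\begin{enumeratei}
\item she adds $2^{-j}$ to the account of gambler $j$, for every $j$;
\item she picks a symbol $x\in L$ for which the gamblers guessing $x$ own the least money in total;
\item she doubles the accounts of the gamblers who guessed $x$, and empties all the others.
\end{enumeratei}
Suppose that the gamblers together own less than $1$ before a round, as they do at the start. After (i) they own less than $2$. Since $|L|\geq4$, those who guessed $x$ own less than $\frac12$. So after (iii) the total is again less than $1$, and by induction this holds after every round. But if gambler $j$ were right $j$ times in a row, he alone would own at least $2^{-j}\cdot2^j=1$.
\end{proof}

\section{The erase-repetition game}

\begin{theorem}\label{thm:erase}
If $|S|\geq6$, then Ann can play the erase-repetition game over $S$ so that, for every $n$, after her $n$th move the sequence is nonrepetitive and has at least $n$ terms.
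\end{theorem}

\begin{proof}
We first consider the \emph{game with passes}, in which nothing is ever erased and Ben, on each of his turns, either appends any symbol or does nothing. Write $s_1,s_2,\ldots$ for the terms of the sequence. For $i\leq0$ let $s_i$ be a blank symbol that is not in $S$.

Ann treats each of her moves as one round of the guessing game, and plays it according to the lemma. When she is to choose $s_m$, she takes
\[
L=S\setminus\{s_{m-1},s_{m-2}\},
\qquad
g_j=
\begin{cases}
s_{m-2j-1} & \text{if } s_{m-2j-2}=s_{m-1},\\
s_{m-2j-2} & \text{otherwise.}
\end{cases}
\]

\begin{claim}
If Ann follows this strategy in the game with passes, then no repetition of size greater than $1$ ever appears.
\end{claim}

\begin{proof}
Suppose that a repetition of size $h\geq2$ appears. Of any two consecutive terms, at least one is Ann's. She never chooses $s_m=s_{m-2}$, so $h\neq2$. Hence $h=2j+1$ or $h=2j+2$ for some $j\geq1$.

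Among the last $2j$ terms of the repetition at least $j$ are Ann's, and she chose them in consecutive rounds. Let $s_m$ be any of these. As $2j<h$, both $s_m$ and $s_{m-1}$ lie in the second block, and so
\[
s_m=s_{m-h}
\qquad\text{and}\qquad
s_{m-1}=s_{m-1-h}.
\]
If $h=2j+1$, then $s_{m-2j-2}=s_{m-1}$, and therefore $g_j=s_{m-2j-1}=s_m$. If $h=2j+2$, then $s_{m-2j-2}=s_m$, which differs from $s_{m-1}$ by the choice of $L$, and therefore $g_j=s_{m-2j-2}=s_m$. Thus gambler $j$ is right in $j$ consecutive rounds, contrary to the lemma.
\end{proof}

In the erase-repetition game Ann uses the same strategy, and records a pass whenever Ben repeats the last symbol. We check by induction that after every move the two games have the same sequence and that it is nonrepetitive. Whoever appends the next symbol, by the claim it completes no repetition of size greater than $1$. If it differs from the last symbol, as Ann's symbols always do, then it completes no repetition at all and stays in both games. Otherwise it is Ben's and it alone is erased, which has the same effect as a pass. In particular, no symbol of Ann is ever erased, and the theorem follows.
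\end{proof}

\section{The nonrepetitive game}

\begin{theorem}\label{thm:nonrepetitive}
If $|S|\geq6$, then Ann can play the nonrepetitive game over $S$ forever without any repetition of size greater than $1$ appearing.
\end{theorem}

\begin{proof}
A play of the nonrepetitive game is a play of the game with passes in which Ben never passes. So the claim applies.
\end{proof}

The strategy is also efficient. When Ann chooses $s_m$, every gambler with $2j+1\geq m$ guesses the blank and ends the round with nothing. She therefore keeps fewer than $m/2$ accounts, each a number with $O(m)$ binary digits, and finds her move in time polynomial in $m$.

\begin{thebibliography}{99}

\bibitem{GKZ15}
J.~Grytczuk, K.~Kosi\'nski, and M.~Zmarz.
How to play Thue games.
\emph{Theoret. Comput. Sci.}, 582:83--88, 2015.

\bibitem{GKM11}
J.~Grytczuk, J.~Kozik, and P.~Micek.
Nonrepetitive games.
arXiv:1103.3810, 2011.

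\bibitem{GKM13}
J.~Grytczuk, J.~Kozik, and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms}, 42:214--225, 2013.

\bibitem{Li80}
S.-Y.~R. Li.
A martingale approach to the study of occurrence of sequence patterns in repeated experiments.
\emph{Ann. Probab.}, 8:1171--1176, 1980.

\bibitem{MN17}
R.~Merca\c{s} and D.~Nowotka.
A note on Thue games.
\emph{Inform. Process. Lett.}, 118:75--77, 2017.

\bibitem{Mil12}
J.~S. Miller.
Two notes on subshifts.
\emph{Proc. Amer. Math. Soc.}, 140:1617--1622, 2012.

\bibitem{Peg11}
W.~Pegden.
Highly nonrepetitive sequences: winning strategies from the local lemma.
\emph{Random Structures Algorithms}, 38:140--161, 2011.

\bibitem{Ros24}
M.~Rosenfeld.
Ann wins the nonrepetitive game over four letters and the erase-repetition game over six letters.
\emph{European J. Combin.}, 118:103924, 2024.

\bibitem{Ros26}
M.~Rosenfeld.
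Avoiding squares over words with lists of size three.
arXiv:2611.26768, 2026.

\bibitem{RS25}
M.~Rosenfeld and A.~Shen.
Local obstructions in sequences revisited.
arXiv:2503.20529, 2025.

\bibitem{Thu06}
A.~Thue.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I Mat. Nat. Kl. Christiania}, 7:1--22, 1906.

\end{thebibliography}

\end{document}
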